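\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathrm N}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Counting totally geodesic surfaces in every finite-volume hyperbolic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a hyperbolic $3$-manifold of finite volume either contains finitely many immersed totally geodesic surfaces, or contains $cX+o(X)$ of them of area less than $X$, with $c>0$. No congruence hypothesis is needed, because almost every surface in the congruence hull of an arithmetic manifold has only one surface above it. We compute $c$ for the Bianchi groups $PSL_2(O_d)$ for all square-free $d\equiv3\pmod 4$.
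\end{abstract}
\maketitle

\section{Introduction}
Let $M=\Gamma\backslash\HH^3$ be a hyperbolic $3$-manifold or orbifold of finite volume. By the prime geodesic theorem, the number of primitive oriented closed geodesics of length less than $X$ is asymptotic to $e^{2X}/2X$. We consider the same question for surfaces. A \emph{totally geodesic surface} in $M$ is a $\Gamma$-orbit of planes $\Pi\subset\HH^3$ for which $\mathrm{Stab}_\Gamma(\Pi)\backslash\Pi$ has finite area. Let $\xi_M(X)$ be the number of those with area less than $X$.

Jung \cite{Ju} studied $\xi_M$ for the Bianchi groups $PSL_2(O_d)$, where $O_d$ is the ring of integers of $\mathbb Q(\sqrt{-d})$. He obtained linear growth when $d\equiv3\pmod4$ and the class group has no element of order $4$, and also for $\mathbb Q(i)$. He attributes to a letter of Sarnak the assertion that $\xi_M(X)\sim cX$ for Bianchi groups. Lee \cite{Le} treated $d=2$. These papers rest on explicit lists of maximal Fuchsian subgroups \cite{Vu,JM}. We treat all lattices.

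\begin{theorem}\label{main}
For every hyperbolic $3$-manifold or orbifold $M$ of finite volume there is a constant $c(M)$ such that
\[
\xi_M(X)=c(M)X+o(X).
\]
If $M$ is arithmetic and contains a totally geodesic surface, then $c(M)>0$. Otherwise $\xi_M$ is bounded.
\end{theorem}

The last sentence is due to Bader--Fisher--Miller--Stover \cite{BFMS}, and to Margulis--Mohammadi \cite{MM} for closed manifolds. The main difficulty is that $\Gamma$ need not be a congruence group. Let $\Gamma^c$ be the smallest congruence lattice containing $\Gamma$ (see \S\ref{prelim}), and call $M^c=\Gamma^c\backslash\HH^3$ the \emph{congruence hull} of $M$.

\begin{theorem}\label{inert}
Let $M$ be arithmetic and contain a totally geodesic surface. All but $o(X)$ of the totally geodesic surfaces of area less than $X$ in $M^c$ have exactly one surface of $M$ above them. Consequently $c(M)=c(M^c)/[\Gamma^c:\Gamma]$.
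\end{theorem}

For congruence lattices the constant is a sum of local terms, given in \eqref{const}. We evaluate it in the case considered by Jung, with no condition on the class group.

\begin{theorem}\label{bianchi}
Let $d\equiv3\pmod4$ be positive and square-free, and let $\chi$ be the character of $\mathbb Q(\sqrt{-d})$. For $M=PSL_2(O_d)\backslash\HH^3$,
\[
c(M)=\frac\pi4\left(\prod_{p|d}\Big(1+\frac2{p^2}+\frac1{p^3}\Big)+3\prod_{p|d}\frac{p+1+2\left(\frac{-1}p\right)}{p^2}\right)\prod_{p\nmid d}\Big(1-\frac{1+\chi(p)}{p^2}+\frac1{p^3}\Big).
\]
\end{theorem}

\begin{remark}
In \cite{Ju,Le} a one-sided surface is given the area of its two-sided double cover. With that convention, the coefficient $3$ above becomes $1$. The result still differs from the constant in the arXiv version of \cite{Ju}, which has $\tau(d)\prod_{p|d}(1+p^{-3})$ in place of the large bracket. For $d=3$ the two values are $40/27$ and $56/27$.

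The list used there repeats some surfaces. It contains the circles $\mathcal C_{m,c}:d|z|^2+2\mathrm{Re}(m\sqrt{-d}\,\bar z)+dc=0$ for $(m,c)=(1,0)$ and $(d-1,d-2)$. The second is an $O_d$-translate of $\mathcal C_{-1,0}$, and $z\mapsto-1/z$ takes both $\mathcal C_{\pm1,0}$ to $O_d$-translates of the real line.
\end{remark}

\begin{remark}
We obtain no rate for the term $o(X)$.
\end{remark}

For congruence lattices we classify the surfaces by strong approximation, and compute their areas by the Siegel--Weil method. We then use the Wiener--Ikehara theorem, as Jung does.

For the other lattices we must show that the group of almost every surface maps onto a given non-congruence finite quotient. (Quasi-Fuchsian surface groups with prescribed finite images are studied in \cite{LRS}.) We first find hyperbolic elements of real trace whose images avoid all conjugates of a given proper subgroup. This step borrows from Serre's argument on Hecke operators for non-congruence subgroups \cite{Th}. We then deform such an element in a large family with the same image. The surfaces containing the axis of a member of the family correspond to values of a binary quadratic form, and we show that these forms together represent almost everything. This variance argument is modelled on that of Ghosh and Sarnak \cite{GS} for Markoff surfaces.

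\section{Preliminaries}\label{prelim}
By \cite{BFMS} we may assume that $M$ is arithmetic and contains a totally geodesic surface. We then have the following description \cite[\S9.5, \S10.2]{MR}. There are a totally real field $k$ of degree $n$, with ring of integers $O$, and a quadratic space $(V,Q)$ of dimension $4$ over $k$. It has signature $(3,1)$ at one place $\sigma_0$ and is positive definite at the other real places. The group $\Gamma$ lies in the projective similitude group of $V$ over $k$, and is commensurable with the image of the integer points of $G=\Spin(V)$.

Put $\langle x,y\rangle=Q(x+y)-Q(x)-Q(y)$. A vector of $V$ is \emph{spacelike} or \emph{timelike} if $Q$ is positive or negative on it at $\sigma_0$. The planes of $\HH^3$ that give totally geodesic surfaces are the $v^\perp$ with $v\in V$ spacelike. So we have to count $\Gamma$-classes of spacelike lines $kv$.

We write $\p$ for a prime of $k$, $q=\N\p$ for its norm, and $\A_f$ for the finite adeles. For a compact open subgroup $U\subset G(\A_f)$, put $\Gamma_U=G(k)\cap U$, and let $\Gamma_{U,v}$ be the stabilizer of $v$. A \emph{congruence lattice} is one containing the image $\bar\Gamma_U$ of some $\Gamma_U$. Let $\Lambda$ be the preimage of $\Gamma$ in $G(k)$ and $U$ its closure in $G(\A_f)$. Then $U$ is compact and open, $\Gamma$ normalizes $U$, and $\Gamma^c=\Gamma\bar\Gamma_U$.

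Fix an $O$-lattice $L\subset V$. Call $\p$ \emph{good} if it is odd and $L_\p$ is unimodular. Then $K_\p=\Spin(L_\p)$ is $SL_2$ of an unramified quadratic $O_\p$-algebra. Given $U$, we denote by $S_0$ a finite set containing all primes that are not good, such that $U=U_{S_0}\times\prod_{\p\notin S_0}K_\p$.

For non-isotropic $z$, let $r_z$ be the reflection in $z$, and for $g\in G$ put $g^z=zgz^{-1}$ in the Clifford algebra. If $Q(y)=Q(z)$, then $[y,z]:=yz^{-1}$ lies in $G$ and acts as $r_yr_z$. We have
\begin{equation}\label{cliff}
[\lambda y,z]=\lambda\,[y,z]\,(\lambda^z)^{-1}\qquad(\lambda\in G).
\end{equation}
Let $W$ be a nondegenerate plane containing $z$. The elements $g$ of the torus $\Spin(W)$ are the $[y,z]$ with $y\in W$ and $Q(y)=Q(z)$. They satisfy $g^z=g^{-1}$ and $[gz,z]=g^2$.

A \emph{translation} is an element $\gamma=[u',u]\in G(k)$ with $u,u'$ timelike and independent. These are the hyperbolic elements of real trace. The trace is $t=\langle u,u'\rangle/Q(u)$, and it lies in $O$ if $\gamma\in\Gamma_U$. Let $W$ be the span of $u,u'$. The \emph{fixed plane} $P=W^\perp$ is totally positive definite. The operator $\gamma+\gamma^{-1}-2$ on $V$ is $0$ on $P$ and $t^2-4$ on $W$. Hence
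\begin{equation}\label{unimod}
L_\p\cap P_\p\text{ and }L_\p\cap W_\p\text{ are unimodular if $\p$ is good, $\gamma\in K_\p$ and }\p\nmid t^2-4.
\end{equation}

We use the following standard facts.
\begin{itemize}
\item Strong approximation holds for $G$, and for $G_v=\Spin(v^\perp)$ when $v$ is spacelike \cite[Theorem 7.12]{PR}.
\item The spinor norm of a ternary space is surjective over $k_\p$. Over $k$, its image consists of the elements that are positive where the space is definite \cite[91:6, 101:8]{OM}.
\item Every noncentral normal subgroup of $G(k)$ contains some $\Gamma_U$. This is Margulis' theorem \cite{Ma}, \cite[Chapter 9]{PR}, since $G(k)$ is the norm one group of a quaternion algebra over $k(\sqrt{\det V})$.
\end{itemize}

\begin{lemma}\label{orbits}
\textup{(a)} For good $\p$, the group $K_\p$ is transitive on the primitive vectors of $L_\p$ of a given norm.

\textup{(b)} Let $D\in k$ be totally positive. Let $x\in V\otimes\A_f$ be primitive at almost all $\p$, with $Q(x)=D$. Then $V\cap Ux$ is nonempty and is a single $\Gamma_U$-orbit.
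\end{lemma}
\begin{proof}
(a) The orthogonal group of $L_\p$ is transitive by Witt's theorem. A primitive vector is orthogonal to a unimodular binary sublattice, whose reflections allow us to correct the determinant and the spinor norm.

(b) Correcting spinor norms in the stabilizer, we see that $G(k_\p)$ and $G(k)$ are transitive on the points of $Q=D$ over $k_\p$ and $k$ respectively. A rational point exists by Hasse--Minkowski, so strong approximation for $G$ gives $v\in V\cap Ux$. If $v'$ is another such vector, write $v'=\gamma v=gv$ with $\gamma\in G(k)$ and $g\in U$. Then $\gamma^{-1}g\in G_v(\A_f)=G_v(k)(G_v(\A_f)\cap U)$, so we can take $\gamma\in\Gamma_U$.
\end{proof}

\section{For congruence lattices}
\subsection{Classification}
Fix $U$ and $S_0$. Let $S\supset S_0$ be finite and $Z=\prod_{\p\in S}Z_\p$, with $Z_\p$ an open subgroup of $1+4\p O_\p$. Write $Z^2$ for the group of squares in $Z$. We call $(S,Z)$ \emph{admissible} if
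\begin{itemize}
\item the ring $O_S$ of $S$-integers is principal, and
\item every totally positive unit of $O$ lying in $Z^2$ is the square of a unit that lies in $1+4\p O_\p$ for all $\p\in S_0$.
\end{itemize}
Finite index subgroups of $O^\times$ are congruence subgroups \cite{Ch}. So there are admissible pairs with $S$ containing any given finite set.

A \emph{cell} is an orbit $\Omega=ZU_Sx$ in $V_S=\prod_{\p\in S}V_\p$, with all $Q(x_\p)\ne0$. Its \emph{packet} is the set of $\Gamma_U$-classes of lines $kv$, where $v$ is spacelike, lies in $\Omega$, and is primitive in $L_\p$ for all $\p\notin S$. Two cells have the same packet if they differ by a factor in $O_S^\times$, and disjoint packets otherwise. Every class lies in a packet.

Let $h_0$ be the order of the ray class group $k^\times\backslash\A^\times/k_\infty^+Z^2\prod_{\p\notin S}O_\p^\times$. Let $\ell_0$ be the residue of $\prod_{\p\notin S}(1-q^{-s})^{-1}$ at $s=1$. The integral ideals prime to $S$ in one ray class have density $\ell_0/h_0$ when ordered by norm.

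\begin{lemma}\label{packet}
The map sending $v$ to the prime-to-$S$ part $\dd$ of the ideal $(Q(v))$ is a bijection from a packet onto the set $\mathcal K$ of integral ideals prime to $S$ in one ray class.
\end{lemma}
\begin{proof}
The prime-to-$S$ parts of the totally positive $D\in O_S\cap Q(x)Z^2$ form such a set $\mathcal K$. Each such $D$ occurs as $Q(v)$, by Lemma \ref{orbits}(b).

Suppose that $v\in cU_Sx$ and $v'\in c'U_Sx$, with $c,c'\in Z$, give the same ideal. Then $Q(v')/Q(v)=(c'/c)^2$ is a totally positive unit. It equals $\epsilon^2$ for a unit $\epsilon$ with $\epsilon=c'/c$ at $S_0$. At the other primes of $S$ we have $\epsilon=\pm c'/c$, and $-x_\p\in K_\p x_\p$. So $v'\in U\epsilon v$, and Lemma \ref{orbits}(b) gives $v'\in\Gamma_U\epsilon v$.
\end{proof}

\subsection{Volume computation through Tamagawa numbers}
Let $a(v)$ be the area of the quotient of the plane $v^\perp\subset\HH^3$ by $\Gamma_{U,v}$. Let $\mu_\p$ be the measure $dx/dQ$ on the level sets of $Q$ in $V_\p$, where $L_\p$ and $O_\p$ have volume $1$. Put $\mu=\prod_\p\mu_\p$, and let $\chi$ be the character of $k(\sqrt{\det V})/k$. For good $\p$ and primitive $v$, counting points modulo $\p$ gives
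\begin{equation}\label{dens}
\mu_\p(K_\p v)=(1-\chi(\p)q^{-2})\cdot\begin{cases}1&\p\nmid Q(v),\\1+\chi(\p)q^{-1}&\p\mid Q(v).\end{cases}
\end{equation}

\begin{lemma}\label{area}
There is $c_U>0$ such that $a(v)=c_U\,\N(Q(v))\,\mu(Uv)$ for all spacelike $v$. On the packet of $\Omega$ we have
\[
a(v)=\kappa(\Omega)F(\dd),\qquad F(\dd)=\N\dd\prod_{\p|\dd}(1+\chi(\p)q^{-1}),
\]
for a constant $\kappa(\Omega)$. The sum of $1/\kappa$ over all packets converges.
\end{lemma}
\begin{proof}
Fix a gauge form on $G$, and divide it by $dx/dQ$ to get one on $G_v$. The Tamagawa number of $G_v$ is $1$ \cite{We}. By strong approximation,
\[
\vol(\Gamma_{U,v}\backslash G_v(k_\infty))\cdot\vol(U\cap G_v(\A_f))
\]
is therefore independent of $v$. The second factor is a constant divided by $\mu(Uv)$. Scaling a real level set by $\sqrt D$ multiplies $dx/dQ$ by $D$, so the first factor is a constant times $a(v)/\N(Q(v))$. This proves the first formula. By \eqref{dens} the second holds, with $\kappa(\Omega)$ a constant multiple of $\mu_S(U_Sx)/|Q(x)|_S$.

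Modulo $O_S^\times$, every cell lies in a fixed compact subset $\mathcal Y$ of $\prod_{\p\in S}(V_\p\setminus\{0\})$. At every nonzero $x$, the orbit map of $G$ is a submersion onto the level set of $Q$. So $\mu_S(U_Sx)\gg1$ on $\mathcal Y$. Since $\vol(\Omega)=\mu_S(U_Sx)\vol(Q(x)Z^2)$, we get $1/\kappa(\Omega)\ll|Q(x)|_S\ll\vol(\Omega)$. The cells are disjoint and $\mathcal Y$ has finite volume.
\end{proof}

\subsection{Counting by area}
The next lemma is the number field version of the counting lemma in \cite{Ju}.
\begin{lemma}\label{wi}
We have $\#\{\dd\in\mathcal K:F(\dd)<X\}\sim C_S\ell_0X/h_0$, where
\[
C_S=\prod_{\p\notin S}\Big(1-\frac1q+\frac1{q+\chi(\p)}\Big).
\]
\end{lemma}
\begin{proof}
For a ray class character $\psi$,
\[
\sum_{(\dd,S)=1}\psi(\dd)F(\dd)^{-s}=L^S(s,\psi)\prod_{\p\notin S}\Big(1+\psi(\p)\big((q+\chi(\p))^{-s}-q^{-s}\big)\Big).
\]
The product is holomorphic for $\mathrm{Re}\,s>0$. Apply orthogonality and the Wiener--Ikehara theorem.
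\end{proof}

\begin{proposition}\label{cong}
If a lattice $\Gamma$ contains $\bar\Gamma_U$ and normalizes $U$, then $\xi_M(X)\sim c(M)X$ with $c(M)>0$.
\end{proposition}
\begin{proof}
We ignore the finitely many classes of mirrors of reflections in $\Gamma$. Put $m=[\Gamma:\bar\Gamma_U]$. Represent the cosets by similitudes $g$, and choose $S_0$ so that they preserve $L_\p$ for $\p\notin S_0$.

Let $s$ be the number of cosets fixing the $\Gamma_U$-class of $kv$. Let $s'=2$ if $-v\in\Gamma_Uv$, and $s'=1$ otherwise. The $\Gamma$-class of $kv$ consists of $m/s$ classes under $\Gamma_U$, and the corresponding surface has area $a(v)/ss'$.

By Lemma \ref{orbits}, $gv\in c\,\Gamma_Uv$ if and only if $g$ has multiplier $c^2$ and $c^{-1}gv\in U_Sv$ in $V_S$. This condition depends only on the cell of $v$, so $s$ is constant on packets. The same holds for $s'$. Each packet has $O(X/\kappa)$ classes with $a(v)<X$, uniformly in the packet. Lemmas \ref{area} and \ref{wi} and dominated convergence now give
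\begin{equation}\label{const}
c(M)=\frac{C_S\ell_0}{m\,h_0}\sum_{\text{packets}}\frac{s^2s'}{\kappa}.\qedhere
\end{equation}
\end{proof}

Call a set of $\Gamma_U$-classes \emph{negligible} if $o(X)$ of them have $a(v)<X$.

\begin{lemma}\label{negl}
Suppose that for each $\eps>0$ there is an admissible pair for which a set $\mathcal B$ of classes has relative upper density at most $\eps$ in every packet, the ideals being ordered by norm. Then $\mathcal B$ is negligible.
\end{lemma}
\begin{proof}
Implied constants here depend only on $k$. We have $C_S\asymp1$. Also $(\N\dd/F(\dd))^2\le\prod_{\p|\dd}(1-1/q)^{-2}$, and the right side has asymptotic mean $O(1)$ on $\mathcal K$. A dyadic decomposition shows that, among the $\dd\in\mathcal K$ with $F(\dd)<X$, those with $\N\dd>BX$ have asymptotic proportion $O(1/B)$.

So when a packet is ordered by area, $\mathcal B$ has relative upper density $O(\eps B+1/B)$ in it. Take $B=\eps^{-1/2}$, sum over the packets by dominated convergence, and let $\eps\to0$.
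\end{proof}

\section{For non-congruence lattices}
In \S\S\ref{s1}--\ref{s3}, $f:\Gamma_U\to\Phi$ is a homomorphism onto a finite group whose kernel is dense in $U$. Every fibre of $f$ is then dense in $U$. In particular, $f$ maps each congruence subgroup of $\Gamma_U$ onto $\Phi$. We shall prove two statements.

\begin{proposition}\label{derange}
Let $U_0\subset U$ be an open subgroup and $\Psi\subset\Phi$ a proper subgroup. There is a translation $\gamma\in\Gamma_{U_0}$ such that $f(\gamma)$ lies in no conjugate of $\Psi$.
\end{proposition}

\begin{proposition}\label{almost}
There is an open subgroup $U_0\subset U$ with the following property. For every translation $\gamma\in\Gamma_{U_0}$, the group $f(\Gamma_{U,v})$ contains a conjugate of $f(\gamma)$ for all $v$ outside a negligible set.
\end{proposition}

\subsection{Translations in finite quotients}\label{s1}
The next proof uses the classical treatment of spinor exceptions; compare \cite{CX}.

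\begin{lemma}\label{gen}
For every open subgroup $U_0\subset U$, the groups $f(\Gamma_{U_0,v})$ with $v$ spacelike generate $\Phi$.
\end{lemma}
\begin{proof}
Fix a spacelike $v$. Choose a finite set $S\supset S_0$ outside which $K_\p\subset U_0$, $v\in L_\p$ and $Q(v)$ is a unit. For $\p\notin S$ the lattice $L_\p\cap v^\perp$ is unimodular of rank $3$. It contains a hyperbolic plane, so it primitively represents all of $O_\p$.

Fix $\p_1\notin S$ with uniformizer $\varpi$. Take a primitive $w\in L_{\p_1}\cap v^\perp$ with $Q(w)=(2\varpi-\varpi^2)Q(v)$. Then $v'=(1-\varpi)v-w$ lies in $K_{\p_1}v$, and $Q(v-v')$ has valuation $1$. By density, any given element of $\Phi$ is therefore $f(\gamma)$ for some $\gamma\in\Gamma_{U_0}$ that is as close to $1$ as we like at $S$, and for which
\[
z=v-\gamma v\quad\text{satisfies}\quad\mathrm{ord}_{\p_1}Q(z)=1.
\]
Note that $\langle z,v\rangle=Q(z)$, so $r_zv=\gamma v$.

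Put $U_z=U_0\cap U_0^z$. We claim that $U_zz$ contains a rational vector $y_1\perp v$. Granting this, $\delta=[y_1,z]$ lies in $\Gamma_{U_0}$ by \eqref{cliff}. It fixes a spacelike vector orthogonal to $y_1$ and $z$. Also $\delta^{-1}v=r_zv=\gamma v$, so $\delta\gamma$ fixes $v$. The lemma follows from $\gamma=\delta^{-1}(\delta\gamma)$.

We first solve the problem locally. For $\p\in S$, let $w$ be the multiple of $v+\gamma v$ that is close to $v$ and has $Q(w)=Q(v)$. Then $w\perp z$. The rotation $r_{v+w}r_w$ takes $w$ to $v$. It has a lift $\lambda_\p$ close to $1$, lying in the spin group of the plane spanned by $w$ and $z$. Thus $\lambda_\p^z=\lambda_\p^{-1}$, so $\lambda_\p\in U_z$, and $\lambda_\p z\perp v$.

For $\p\notin S$, let $z_0$ be a primitive multiple of $z$. Then $Q(z_0)$ divides $\langle z_0,v\rangle$. There is a primitive $y\in L_\p\cap v^\perp$ with
\begin{equation}\label{ycond}
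Q(y)=Q(z_0),\qquad y\in O_\p z_0+Q(z_0)L_\p.
\end{equation}
This is clear if $Q(z_0)$ is a unit. Otherwise apply Hensel's lemma to the projection of $z_0$ to $v^\perp$. Write $y=\lambda_\p z_0$ with $\lambda_\p\in K_\p$, and $y=\eta z_0+Q(z_0)w$ with $\eta\in O_\p$ and $w\in L_\p$. Then $\lambda_\p(\lambda_\p^z)^{-1}=[y,z_0]=\eta+wz_0$ is integral, so $\lambda_\p\in U_z$.

At $\p_1$ the vector $y$ is isotropic modulo $\p_1$. Choose a hyperbolic pair in $L_{\p_1}\cap v^\perp$ whose first vector is congruent to $y$. Scaling the pair by $\eta,\eta^{-1}$, for a non-square unit $\eta$, is a rotation of spinor norm $\eta$. It takes $y$ to another solution of \eqref{ycond}.

We now have an adelic vector $\mathbf y\in U_zz$ orthogonal to $v$. By Hasse--Minkowski there is a rational $y_0\in v^\perp$ with $Q(y_0)=Q(z)$. Write $\mathbf y=hy_0$ with $h\in\SO(v^\perp)(\A_f)$. The stabilizer of $y_0$ is the rotation group of the plane $\{v,y_0\}^\perp$. Its spinor norms are the norms from the discriminant field $E$ of that plane. The determinant of the plane has odd valuation at $\p_1$, so $E$ is ramified there and $\eta$ is not a local norm.

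After changing $\mathbf y$ at $\p_1$ if necessary, we may thus assume that the spinor norm of $h$, with archimedean components $1$, lies in the index two subgroup $k^\times\N(\A_E^\times)$. The factor in $k^\times$ is positive away from $\sigma_0$, because $E$ is complex there. So it is the spinor norm of some $h_0\in\SO(v^\perp)(k)$. Hence $\mathbf y\in G_v(\A_f)h_0y_0$, and strong approximation for $G_v$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{derange}]
We may assume that $\Psi$ is maximal and, passing to a quotient, that $\Phi$ acts faithfully on $\Phi/\Psi$. Suppose that $f(\gamma)$ has a fixed point for every translation $\gamma\in\Gamma_{U_0}$.

Let $u$ be timelike and $\Gamma'=\Gamma_{U_0}\cap\Gamma_{U_0}^u$, a congruence subgroup. For $\lambda\in\Gamma'$, the element $\lambda(\lambda^u)^{-1}=[\lambda u,u]$ of $\Gamma_{U_0}$ is trivial or a translation. So every element of
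\[
\{f(\lambda):\lambda\in\Gamma',\ f(\lambda^u)=1\}
\]
has a fixed point. This set is a normal subgroup of $f(\Gamma')=\Phi$. A nontrivial normal subgroup of a primitive group is transitive, and by Jordan's theorem it has an element without fixed points. So the subgroup is trivial. Hence there is $\theta_u\in\mathrm{Aut}(\Phi)$ with $f(\lambda^u)=\theta_u(f(\lambda))$ on $\Gamma'$.

Consider the $g\in G(k)$ for which there is $\theta_g\in\mathrm{Aut}(\Phi)$ with $f(g\lambda g^{-1})=\theta_g(f(\lambda))$ on some congruence subgroup. They form a group, $\theta_g$ is unique, and $g\mapsto\theta_g$ is a homomorphism. By the last paragraph, this group contains all translations in $G(k)$. The $|\mathrm{Aut}(\Phi)|$-th powers of the translations generate a noncentral normal subgroup of $G(k)$ on which $\theta$ is trivial. By Margulis' theorem, $\theta$ is trivial on a congruence subgroup of $\Gamma_U$. But on $\Gamma_U$, the map $\theta_g$ is conjugation by $f(g)$. So $\Phi$ is abelian and $\Psi=1$.

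Now $f$ kills every translation in $\Gamma_{U_0}$. Each $\Gamma_{U_0,v}$ is a lattice in $SL_2(\mathbb R)$, so it is generated by its hyperbolic elements, and these are translations. Lemma \ref{gen} gives $\Phi=1$, a contradiction.
\end{proof}

\subsection{A family of binary forms}\label{s2}
Let $e=|\Phi|$, and include in $S_0$ the primes dividing $e$. Take $U_0$ so small that for every $\gamma\in U_0$ and $\p\in S_0$, the element $\tau_\p=\exp(\frac1{2e}\log\gamma_\p)$ is defined and lies in $U$.

Fix a translation $\gamma\in\Gamma_{U_0}$ with trace $t$, and let $W$ be the complement of its fixed plane. Let $S_1$ consist of $S_0$ and the primes dividing $t^2-4$. At $\p\in S_1\setminus S_0$, $\gamma$ acts unipotently modulo $\p$, so one of $\pm\gamma$ generates a pro-$p$ group, where $p\nmid2e$ is the residue characteristic. Thus for all $\p\in S_1$ we have
\begin{equation}\label{root}
\tau_\p^{2e}=\pm\gamma\quad\text{for some }\tau_\p\in U\cap\Spin(W_\p).
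\end{equation}
Let $Y$ be large. Fix an admissible pair $(S,Z)$, with $S$ containing $S_1$ and all primes of norm at most $Y$, and fix a cell $\Omega$.

\begin{lemma}\label{family}
There are timelike $u,u'$ with $\gamma=[u',u]$, a prime $\q\notin S$, an element $\lambda_1\in\Gamma_U$, and a finite index subgroup $\Lambda_2\subset\Gamma_U$ with the following properties.
\begin{enumerate}
\item[(a)] For $\p\notin S\cup\{\q\}$, we have $u,u'\in L_\p$ and $Q(u)\in O_\p^\times$. The closure of $\Lambda_2$ contains the product of these $K_\p$.
\item[(b)] For all $\lambda\in\lambda_1\Lambda_2$, the element $\gamma_\lambda=[\lambda u',u]$ is a translation in $\Gamma_U$, and $f(\gamma_\lambda)=f(\gamma)$. Its trace $t_\lambda$ satisfies $\q\nmid t_\lambda^2-4$.
\item[(c)] In $V_S$, the fixed plane $P_\lambda$ of $\gamma_\lambda$ is $g_\lambda P^0$ with $g_\lambda\in U_S$. Here $P^0$ is independent of $\lambda$ and contains a point $x$ of $\Omega$.
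\end{enumerate}
\end{lemma}
\begin{proof}
Choose a point of $\Omega$ whose projection to $W_\p$ is non-isotropic for each $\p\in S_1$. It is orthogonal to a non-isotropic $y_\p\in W_\p$. Every vector close enough to $y_\p$ is then orthogonal to a nearby point of the same $U_S$-orbit.

The space $W$ is a scaled norm form of a quadratic field $k_W/k$. By \eqref{unimod}, $L\cap W$ is a fractional ideal of the maximal order of $k_W$ away from $S_1$. Dirichlet's theorem for ray classes of $k_W$ gives a timelike $u\in W$ that is close to $y_\p$ for $\p\in S_1$, and is integral of unit norm at all other primes except one prime $\q\notin S$. Define $u'$ by $\gamma=[u',u]$. It is the Clifford product of $\gamma$ and $u$, so it is integral outside $S_1\cup\{\q\}$.

For $\p\in S\setminus S_1$, the lattice $L_\p\cap u^\perp$ primitively represents all of $O_\p$, so every $K_\p$-orbit meets $u^\perp$. Altogether, there is $x\in\Omega$ with $x\perp u$.

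Put $\Lambda_1=\ker f\cap(\ker f)^u$. By \eqref{cliff}, $f([\lambda u',u])=f(\gamma)$ for $\lambda\in\Lambda_1$. The quotient $\Gamma_{U\cap U^u}/\Lambda_1$ embeds in $\Phi\times\Phi$. So the closure $U_1$ of $\Lambda_1$ contains all $e$-th powers in $U\cap U^u$. In particular it contains $\tau_\p^e$ for $\p\in S_1$. It contains $K_\p$ for $\p\notin S_1\cup\{\q\}$, since $K_\p$ is generated by pro-$p$ subgroups, and it is open.

For each $\p\in S$, some element of $U_1\cap G(k_\p)$ takes $u'$ to $\pm u$. For $\p\in S_1$ this holds because \eqref{root} gives $u'=\pm\tau_\p^eu$. For the other $\p$ use Lemma \ref{orbits}(a). So the orbit of $u'$ contains a nonempty open subset of the quadric surface $\{y\in x_\p^\perp:Q(y)=Q(u)\}$. We can therefore choose $\lambda^0\in U_1$, trivial outside $S$, such that $u$ and $\lambda^0u'$ span a nondegenerate plane orthogonal to $x$ at each $\p\in S$. Let $P^0$ be the complement of this plane.

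Let $U'\subset U_1$ be an open subgroup that is small at $S\cup\{\q\}$ and equals $K_\p$ elsewhere. Take $\Lambda_2=\Lambda_1\cap U'$ and $\lambda_1\in\Lambda_1\cap\lambda^0U'$. The planes near $P^0$ are its images under elements near $1$, which gives (c). Finally $t_\lambda\equiv t\pmod\q$ and $\q\notin S_1$, which completes (b).
\end{proof}

Let $\Delta_\lambda$ be the product of the primes outside $S$ that divide $t_\lambda^2-4$. The plane $P_\lambda$ is a one-dimensional space over the totally imaginary field
\[
E_\lambda=k\Big(\sqrt{(t_\lambda^2-4)\det V}\Big),
\]
with $Q(\alpha y)=\N_{E_\lambda/k}(\alpha)Q(y)$. For $\p\notin S$, let $\chi_\lambda(\p)$ be the Legendre symbol of $(t_\lambda^2-4)\det L_\p$. It is $0$ for $\p\mid\Delta_\lambda$, and agrees with the character of $E_\lambda/k$ otherwise.

For $\p\notin S$ the binary lattice $L_\p\cap P_\lambda$ is primitive. At $\q$ this follows from \eqref{unimod}. At the other primes it holds because $L_\p\cap u^\perp$ has no totally isotropic plane modulo $\p$. So the lattice equals $\mathcal O_\p y_\p$, where $Q(y_\p)$ is a unit and $\mathcal O_\p$ is an order whose discriminant divides $t_\lambda^2-4$.

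Let $J_S\subset E_{\lambda,S}^\times$ be the open subgroup generated by $Z$ and by the rotations of $P_\lambda$ that come from $U_S\cap\Spin(P_\lambda)$. Its group of norms is $Z^2$. By (c), it is independent of $\lambda$ up to isomorphism, and $J_Sg_\lambda x\subset\Omega$. Put
\[
J_\lambda=J_S\prod_{\p\notin S}\mathcal O_\p^\times,\qquad \mathrm{Cl}_\lambda=E_\lambda^\times\backslash\A_{E_\lambda,f}^\times/J_\lambda,\qquad h_\lambda=|\mathrm{Cl}_\lambda|.
\]
Write the adelic vector $\mathbf y_\lambda=(g_\lambda x,(y_\p)_{\p\notin S})$ as $\beta y_0$ with $y_0\in P_\lambda$. Let $\mathcal C_\lambda\in\mathrm{Cl}_\lambda$ be the class of $\beta^{-1}$.

For $\dd$ square-free and prime to $S\Delta_\lambda$, let $r_\lambda(\dd)$ be the number of integral ideals of $E_\lambda$ in the class $\mathcal C_\lambda$ with relative norm $\dd$. For other $\dd$ put $r_\lambda(\dd)=0$. If the idele $b$ represents such an ideal, then $J_\lambda b\,\mathbf y_\lambda$ contains a rational vector $v\in P_\lambda$. This vector lies in $\Omega$ and is primitive outside $S$, and its ideal is $\dd$. Therefore
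\begin{equation}\label{key}
r_\lambda(\dd)>0\ \Longrightarrow\ \dd\in\mathcal K,\text{ and the class attached to $\dd$ contains a $v$ with }f(\gamma)\in f(\Gamma_{U,v}).
\end{equation}

Let $\mathcal F$ be the set of $\lambda\in\lambda_1\Lambda_2$ with $|t_\lambda|\le T$ at $\sigma_0$, and let $\mathbb E$ denote the average over $\mathcal F$. At the other real places $|t_\lambda|<2$. So $\N(t_\lambda^2-4)\ll T^2$ and $h_\lambda\ll T^{1+\eps}$. From now on, implied constants may depend on $\eps$ and on all the data fixed so far. The exceptions are the terms $O(1/Y)$ and the local terms $O(q^{-j})$, whose constants depend only on $k$.

\begin{lemma}\label{counts}
\begin{enumerate}
\item[(a)] We have $|\mathcal F|\asymp T^2$. There is $\delta_0>0$ such that, for square-free $\m$ prime to $S\cup\{\q\}$, the set $\mathcal F$ is equidistributed in $\prod_{\p|\m}(K_\p\bmod\p)$ with relative error $O(\N\m^{O(1)}T^{-\delta_0})$.
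\item[(b)] Each value of $t_\lambda$ occurs $O(T^{1+\eps})$ times, and each field $E_\lambda$ comes from $O(T^\eps)$ values of $t_\lambda$.
\item[(c)] For every field $E$ and ideal $\dd$, we have $\sum_{\lambda\in\mathcal F,\,E_\lambda=E}r_\lambda(\dd)\ll T^{1/2+\eps}2^{\omega(\dd)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number $|t_\lambda|/2$ is the hyperbolic cosine of the distance between the points $u$ and $\lambda u'$ of $\HH^3$. So this is lattice point counting in balls, for cosets of the principal congruence subgroups $\Lambda_2(\m)$. The Cayley graphs of $\Lambda_2/\Lambda_2(\m)$ are expanders \cite{SV}. Hence the Laplacians of $\Lambda_2(\m)\backslash\HH^3$ have a uniform spectral gap, by Brooks' comparison \cite{Br}. (The comparison uses only a Poincar\'e inequality on a finite union of fundamental domains, so cusps are allowed. See also \cite{KS} for a direct proof of such a gap.) A uniform gap gives a power saving uniformly in the subgroup and the coset \cite[\S1.2]{GN}.

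(b) By the divisor bound, a totally definite binary quadratic equation over $O$ with data of height $T^{O(1)}$ has $O(T^\eps)$ solutions. It follows that a fixed totally definite ternary lattice represents a number $m\neq0$ at most $O(\N(m)^{1/2+\eps})$ times: multiply $m$ by the square of a unit to balance its conjugates, and fix one coordinate.

Given $t_\lambda$, the projection of $\lambda u'$ to $u^\perp$ lies in a fixed lattice and represents $Q(u)(4-t_\lambda^2)/4$. The stabilizer of $u'$ in $\Gamma_U$ is finite, so the first claim follows. For the second, $(t_\lambda+\sqrt{t_\lambda^2-4})/2$ is a unit with conjugates bounded by $T$, in a field of degree at most $2n$ determined by $E_\lambda$. There are $(\log T)^{O(1)}$ such units.

(c) There are $O(T^\eps)$ choices of $t_\lambda$ and of the orders $\mathcal O_\p$, which determine $J_\lambda$. There are at most $2^{\omega(\dd)}$ ideals of norm $\dd$. So it suffices to show that $O(T^{1/2+\eps})$ elements $\lambda'$ share their trace, orders and class $\mathcal C$ with a given $\lambda$.

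For such $\lambda'$ there is an $E$-linear map $\iota:P_\lambda\to P_{\lambda'}$ taking $\mathbf y_\lambda$ into $J_\lambda\mathbf y_{\lambda'}$. It multiplies $Q$ by a unit of $O$. It takes $L\cap P_\lambda$ into a fixed lattice $L'$, because it is integral outside $S$ and bounded at $S$. The lattice $L\cap P_\lambda$ has covolume $O(T)$, so by Minkowski's theorem it contains some $v\ne0$ with $\N(Q(v))\ll T$.

After scaling by a unit, $\iota(v)$ is a vector of $L'\cap u^\perp$ representing one of $O(1)$ numbers, each of norm $O(T)$. There are $O(T^{1/2+\eps})$ such vectors. Once $\iota(v)$ is known, so are the inner products of $\lambda'u'$ with $u$ and $\iota(v)$. The condition $Q(\lambda'u')=Q(u)$ is then a definite binary equation, with $O(T^\eps)$ solutions.
\end{proof}

\subsection{The variance}\label{s3}
Let $\ell_\lambda$ be the residue at $s=1$ of $\prod_{\p\nmid S\Delta_\lambda}(1+(1+\chi_\lambda(\p))q^{-s})$. By the Brauer--Siegel theorem, $T^{-\eps}\ll\ell_\lambda\ll T^\eps$. For $\dd$ square-free and prime to $S\Delta_\lambda$,
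\[
\rho_\lambda(\dd):=\frac{h_\lambda}{\ell_\lambda}r_\lambda(\dd)=\frac1{\ell_\lambda}\sum_{\psi}\bar\psi(\mathcal C_\lambda)a_\psi(\dd),\qquad a_\psi(\dd)=\sum_{\N_{E_\lambda/k}\mathfrak b=\dd}\psi(\mathfrak b),
\]
where $\psi$ runs over the characters of $\mathrm{Cl}_\lambda$. For other $\dd$ put $\rho_\lambda(\dd)=0$. Let $\rho=\mathbb E\rho_\lambda$, and let $X=T^A$ for a large constant $A$.

\begin{lemma}\label{variance}
As $X\to\infty$,
\[
\sum_\dd\rho(\dd)e^{-\N\dd/X}\sim X,\qquad\sum_\dd\rho(\dd)^2e^{-\N\dd/X}\le\big(1+O(1/Y)+o(1)\big)\frac{h_0}{\ell_0}X.
\]
\end{lemma}
\begin{proof}
Each Dirichlet series below is a Hecke $L$-function of conductor $T^{O(1)}$, times a factor that is holomorphic and $O(T^\eps)$ for $\mathrm{Re}\,s\ge3/4$. Mellin inversion and the convexity bound evaluate the smoothed sums as $X$ times the residue at $s=1$. The total error is $T^{O(1)}X^{3/4}$, which is $o(X)$ for large $A$.

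The series $\sum a_\psi(\dd)\N\dd^{-s}$ corresponds to $L(s,\psi)$. It has a pole only for $\psi=1$, with residue $\ell_\lambda$. This proves the first formula.

For the second we must average
\[
I(\lambda,\lambda')=\sum_\dd\rho_\lambda(\dd)\rho_{\lambda'}(\dd)e^{-\N\dd/X}
\]
over $\mathcal F^2$. We drop the subscripts from $E_\lambda,\Delta_\lambda$, and write $E',\Delta'$ for $E_{\lambda'},\Delta_{\lambda'}$. By Lemma \ref{counts}(c) and the first moment, the pairs with $E=E'$ contribute $O(T^{-1/2+\eps}X)$ to the average.

\emph{The poles.} Let $E\ne E'$. The series $\sum a_\psi(\dd)\overline{a_{\psi'}(\dd)}\N\dd^{-s}$ corresponds to the Hecke character $(\psi\circ\N_{EE'/E})(\bar\psi'\circ\N_{EE'/E'})$ of $EE'$. Suppose that this character is trivial, and let $\sigma$ generate $\mathrm{Gal}(E/k)$. Then $\psi/\psi^\sigma$ is trivial on norms from $EE'$, so there are two cases.
\begin{enumerate}
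\item[(i)] $\psi=\psi^\sigma$. Then $\psi=\eta\circ\N_{E/k}$ and $\psi'=\eta\circ\N_{E'/k}$ for a Hecke character $\eta$ of $k$. It is trivial on $k_\infty^+$ and on the norms of $J_\lambda$ and $J_{\lambda'}$. These norms generate a group containing $Z^2$, the squares of units at $\p\mid\g:=\gcd(\Delta,\Delta')$, and all units at the other $\p\notin S$. So there are at most $h_02^{\omega(\g)}$ such pairs $(\psi,\psi')$.
\item[(ii)] $\psi/\psi^\sigma$ is the character of $EE'/E$. Then $E'/k$ is unramified outside $S\Delta$.
\end{enumerate}
In either case $\psi$ lies in a fixed coset of the group of $\sigma$-invariant characters, which has order $O(T^\eps)$, and it determines $\psi'$ up to two choices. The residues are $O(T^\eps)$. Hence
\begin{equation}\label{crude}
I(\lambda,\lambda')\ll T^\eps X\qquad(E\ne E').
\end{equation}

\emph{Generic pairs.} Let $R=T^\theta$ with $\theta>0$ small, and put
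\[
L_{\lambda\lambda'}(s)=\sum_{(\m,S)=1}\chi_\lambda(\m)\chi_{\lambda'}(\m)\N\m^{-s}.
\]
By the zero density theorem for Hecke characters \cite{Hu,TZ}, there is $\delta>0$ such that only $O(T^{1/2})$ primitive quadratic characters of conductor $O(T^4)$ have a zero in the region $\mathrm{Re}\,s>1-\delta$, $|\mathrm{Im}\,s|\le T$. Call $(\lambda,\lambda')$ \emph{generic} if
\begin{itemize}
\item $E'$ is ramified at some prime outside $S\Delta$;
\item $L_{\lambda\lambda'}$ has no zero in this region;
\item $\N\g\le R$.
\end{itemize}

Fix $\lambda$. The first two conditions exclude $O(T^{1/2})$ fields $E'$, and hence a proportion $O(T^{-1/2+\eps})$ of the $\lambda'$, by Lemma \ref{counts}(b). For the third, $\Delta$ has $O(T^\eps)$ divisors $\g$, and each divides $t_{\lambda'}^2-4$ for $O(T^\eps(1+T/\N\g))$ values of $t_{\lambda'}$. So it excludes a proportion $O(T^\eps/R)$. By \eqref{crude}, the non-generic pairs contribute $o(X)$.

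For a generic pair only case (i) occurs, and then $a_\psi(\p)\overline{a_{\psi'}(\p)}=(1+\chi_\lambda(\p))(1+\chi_{\lambda'}(\p))$. Let $\ell_{\lambda\lambda'}$ be the residue of the corresponding series. Then
\[
I(\lambda,\lambda')\le h_02^{\omega(\g)}\frac{\ell_{\lambda\lambda'}}{\ell_\lambda\ell_{\lambda'}}X+o(X).
\]
Consider the Euler factor of $\ell_0\ell_{\lambda\lambda'}/\ell_\lambda\ell_{\lambda'}$ at $\p\notin S$. If $\p\nmid\Delta\Delta'$, it is $1+O(q^{-2})$ times that of $L_{\lambda\lambda'}(1)$. If $\p\mid\Delta\Delta'$, it is at most $(1-1/q)^{-1}$. Since $q>Y$, we obtain
\[
I(\lambda,\lambda')\le(1+O(1/Y))\frac{h_0}{\ell_0}\,\mathfrak S\,X+o(X),\qquad
\mathfrak S=2^{\omega(\g)}\frac{\N\Delta}{\varphi(\Delta)}\frac{\N\Delta'}{\varphi(\Delta')}L_{\lambda\lambda'}(1),
\]
where $\varphi$ is Euler's function.

\emph{The average of $\mathfrak S$.} For a generic pair, the zero-free region and the Borel--Carath\'eodory and three circles theorems give $L_{\lambda\lambda'}(s)\ll T^\eps$ for $\mathrm{Re}\,s\ge1-\delta/2$, $|\mathrm{Im}\,s|\le T/2$. Shifting a contour and expanding the other three factors over divisors, we get $\mathfrak S=\mathfrak S^\flat+O(T^\eps R^{-\delta/2})$, where
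\[
\mathfrak S^\flat=\sum_{\substack{\mathfrak a|\g,\ \mathfrak b|\Delta,\ \mathfrak b'|\Delta'\\ \N\mathfrak a,\,\N\mathfrak b,\,\N\mathfrak b'\le R}}\ \ \sum_{\substack{(\m,S)=1\\ \N\m\le R^2}}\frac{\chi_\lambda(\m)\chi_{\lambda'}(\m)\,e^{-\N\m/R}}{\varphi(\mathfrak b)\varphi(\mathfrak b')\N\m}.
\]
We have $\mathfrak S^\flat\ll T^\eps$ for all pairs, so we may average it over all of $\mathcal F^2$ at a cost of $o(1)$.

Each term depends only on $\lambda,\lambda'$ modulo a square-free ideal of norm at most $R^5$, apart from a sign at $\q$. Take $\theta$ small enough. Lemma \ref{counts}(a) then allows us, with total error $o(1)$, to treat $\lambda u'$ and $\lambda'u'$ as independent and uniform on the quadric $Q=Q(u)$ modulo each $\p\notin S\cup\{\q\}$. The sign at $\q$ is harmless, since we may shrink $\Lambda_2$ beforehand so that $t_\lambda$ is constant modulo $\q$, as it is in the proof of Lemma \ref{family}.

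On this quadric each value of $t_\lambda$ is taken $q^2+O(q)$ times, and $\sum_{t\bmod\p}\big(\frac{t^2-4}{\p}\big)=-1$. So the probability that $\p\mid\Delta$ and the mean of $\chi_\lambda(\p)$ are both $O(q^{-1})$. Bound the sum of the absolute values of the means by an Euler product. At $\p\neq\q$, every term with $\p\mid\mathfrak a\mathfrak b\mathfrak b'\m$ contributes $O(q^{-2})$, and these contributions sum to $O(q^{-2})$. The prime $\q$ divides only $\m$. Hence the average of $\mathfrak S^\flat$ is at most
\[
(1-\N\q^{-1})^{-1}\prod_{\p\notin S}\big(1+O(q^{-2})\big)+o(1)=1+O(1/Y)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
By Lemma \ref{variance} and the Cauchy--Schwarz inequality,
\[
\sum_{\rho(\dd)>0}e^{-\N\dd/X}\ge\big(1-O(1/Y)-o(1)\big)\frac{\ell_0}{h_0}X.
\]
All these $\dd$ lie in $\mathcal K$, and $\sum_{\dd\in\mathcal K}e^{-\N\dd/X}\sim\ell_0X/h_0$. By \eqref{key}, the classes for which the conclusion fails have relative upper density $O(1/Y)$ in the packet of $\Omega$. The cell $\Omega$ and the number $Y$ were arbitrary, so Lemma \ref{negl} applies.
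\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{inert}}
Let $f$ be as above. For each proper subgroup $\Psi\subset\Phi$, apply Proposition \ref{almost} to the translation given by Proposition \ref{derange}. It shows that $f(\Gamma_{U,v})=\Psi$ only on a negligible set. There are finitely many $\Psi$, so
\begin{equation}\label{onto}
f(\Gamma_{U,v})=\Phi\quad\text{outside a negligible set.}
\end{equation}

Now let $\Gamma$ be arbitrary, with $\Lambda$, $U$ and $\Gamma^c=\Gamma\bar\Gamma_U$ as in \S\ref{prelim}. Let $\Lambda'$ be the normal core of $\Lambda$ in $\Gamma_U$, and $U'$ its closure. Applying \eqref{onto} to $\Gamma_{U'}\to\Gamma_{U'}/\Lambda'$ gives $\Gamma_{U'}=\Lambda'\Gamma_{U',v}$ outside a negligible set. Since $\Lambda$ is dense in $U$, we also have $\Gamma_U=\Lambda\Gamma_{U'}$. So outside a negligible set $\Gamma^c=\Gamma\,\mathrm{Stab}_{\Gamma^c}(kv)$. This says that the surface of $M^c$ defined by $v$ has exactly one surface above it. The area of the latter is $[\Gamma^c:\Gamma]$ times as large, apart from finitely many mirrors.

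Areas change by bounded factors among these commensurable groups. So the exceptional surfaces of area less than $X$ number $o(X)$, both in $M^c$ and in $M$. Therefore
\[
\xi_M(X)=\xi_{M^c}\big(X/[\Gamma^c:\Gamma]\big)+o(X),
\]
and Proposition \ref{cong} for $\Gamma^c$ proves both theorems.\qed

\section{For Bianchi groups with $d\equiv3\pmod4$}
We now prove Theorem \ref{bianchi}. Let $L$ be the lattice of hermitian forms $v=a|z|^2+2\mathrm{Re}(Bz\bar w)+c|w|^2$ with $a,c\in\mathbb Z$ and $B\in O_d$. Let $Q(v)=D=|B|^2-ac$ and $\Gamma_U=SL_2(O_d)$. By Lemma \ref{orbits}(b), an orbit of primitive forms with given $D>0$ is the same as a choice of a local orbit at every prime.

If $p\nmid d$, including $p=2$, a primitive form represents a unit, and every unit is a norm. So the form is equivalent to $|z|^2-D|w|^2$. There is one local orbit, and \eqref{dens} holds.

Let $p\mid d$, and write $B=x+y\sqrt{-d}$ with $x,y\in\mathbb Z_p$. If $(a,x,c)\not\equiv0\pmod p$, the form represents a unit $a'$. It is then equivalent to $a'|z|^2-(D/a')|w|^2$, and $a'$ matters only modulo squares. Both square classes are represented if $p\nmid D$, and only one if $p\mid D$.

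If $(a,x,c)\equiv0\pmod p$, then $y$ is a unit and $D\equiv dy^2\pmod{p^2}$. The class of $y$ modulo $p$ is invariant, since $v/\sqrt{-d}$ reduces to an alternating form. By Hensel's lemma $v$ vanishes at some $(1,s\sqrt{-d})$, so we can make $a=0$, and then $c=0$ by a unipotent matrix. Diagonal matrices multiply $B$ by any element of norm $1$ that is congruent to $1$ modulo $\sqrt{-d}$. So $D$ and $y\bmod p$ determine the orbit.

Counting points gives the following table of local orbits at $p\mid d$.
\[
\begin{array}{c|c|c|c}
\text{condition on }D&\text{number of orbits}&\mu_p\text{ of each orbit}&\text{fixed by }v\mapsto-v\\ \hline
p\nmid D&1&1+\left(\frac Dp\right)p^{-1}&\text{yes}\\
p\mid D&2&(1-p^{-2})/2&\text{iff }p\equiv1\ (4)\\
D\equiv dy^2\ (p^2),\ p\nmid y&2\text{ more}&p^{-2}&\text{no}
\end{array}
\]
The form with $a=c=0$ and $B=\sqrt{-d}$ has $D=d$ and stabilizer $SL_2(\mathbb Z)$, of covolume $\pi/3$. This determines the constant in Lemma \ref{area}, and we find
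\[
a(v)=\frac{\pi d}3\prod_{p|d}\mu_p\cdot F(D),\qquad F(D)=D\prod_{p|D}\Big(1+\frac{\chi(p)}p\Big).
\]
Each residue class modulo $d^2$ contains $CX/d^2+o(X)$ positive integers with $F(D)<X$, by \cite[\S3.3]{Ju} or the proof of Lemma \ref{wi}. Here
\[
C=\prod_{p\nmid d}\Big(1-\frac1p+\frac1{p+\chi(p)}\Big)=\prod_{p\nmid d}\frac{1-(1+\chi(p))p^{-2}+p^{-3}}{1-p^{-2}}.
\]
Let $I_p$ be the mean over $D\bmod p^2$ of the sum of $1/\mu_p$ over all local orbits. Let $I_p'$ be the same mean for the orbits fixed by $v\mapsto-v$. The table gives
\[
I_p=\frac p{p+1}+\frac{4p}{p^2-1}+(p-1)=p\,\frac{1+2p^{-2}+p^{-3}}{1-p^{-2}},\qquad
I_p'=\frac{p\left(p+1+2\left(\frac{-1}p\right)\right)}{p^2-1}.
\]
The number of orbits with $a(v)<X$ is thus $N(X)\sim\frac{3C}{\pi d}\prod_{p|d}I_p\cdot X$. The number of these that are fixed by $v\mapsto-v$ is $N'(X)\sim\frac{3C}{\pi d}\prod_{p|d}I'_p\cdot X$.

A fixed orbit gives a one-sided surface of area $a(v)/2$. The other orbits pair up into two-sided surfaces of area $a(v)$. Therefore
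\[
\xi_M(X)=\frac{N(X)-N'(X)}2+N'(2X)\sim\frac{3C}{2\pi d}\Big(\prod_{p|d}I_p+3\prod_{p|d}I_p'\Big)X.
\]
Since $\prod_p(1-p^{-2})^{-1}=\pi^2/6$, this is the formula of Theorem \ref{bianchi}.\qed

\begin{thebibliography}{BFMS}
\bibitem[BFMS]{BFMS} U. Bader, D. Fisher, N. Miller and M. Stover, \emph{Arithmeticity, superrigidity, and totally geodesic submanifolds}, Ann. of Math. 193 (2021).
\bibitem[Br]{Br} R. Brooks, \emph{The spectral geometry of a tower of coverings}, J. Differential Geom. 23 (1986), 97--107.
\bibitem[Ch]{Ch} C. Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan 3 (1951).
\bibitem[CX]{CX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. 145 (2009).
\bibitem[GN]{GN} A. Gorodnik and A. Nevo, \emph{Counting lattice points}, J. Reine Angew. Math. 663 (2012); arXiv:0903.1515.
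\bibitem[GS]{GS} A. Ghosh and P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. 229 (2022).
\bibitem[Hu]{Hu} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields III. Zero-density results}, J. London Math. Soc. (2) 3 (1971).
\bibitem[JM]{JM} D. G. James and C. Maclachlan, \emph{Fuchsian subgroups of Bianchi groups}, Trans. Amer. Math. Soc. 348 (1996), 1989--2002.
\bibitem[Ju]{Ju} J. Jung, \emph{On the growth of the number of totally geodesic surfaces in some hyperbolic $3$-manifolds}, arXiv:1801.00875. Our references are to this text; a version appeared in J. Number Theory 202 (2019), 160--175.
\bibitem[KS]{KS} D. Kelmer and L. Silberman, \emph{A uniform spectral gap for congruence covers of a hyperbolic manifold}, Amer. J. Math. 135 (2013).
\bibitem[Le]{Le} A. Lee, \emph{Maximal Fuchsian subgroups of the $d=2$ Bianchi group}, arXiv:2601.15700.
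\bibitem[LRS]{LRS} J.-F. Lafont, Z. Rao and H. Sun, \emph{Surface subgroups with prescribed finite quotients}, arXiv:2611.13458.
\bibitem[Ma]{Ma} G. A. Margulis, \emph{On the multiplicative group of a quaternion algebra over a global field}, Soviet Math. Dokl. 21 (1980).
\bibitem[MM]{MM} G. Margulis and A. Mohammadi, \emph{Arithmeticity of hyperbolic $3$-manifolds containing infinitely many totally geodesic surfaces}, Ergodic Theory Dynam. Systems 42 (2022).
\bibitem[MR]{MR} C. Maclachlan and A. W. Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Springer, 2003.
\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem[SV]{SV} A. Salehi Golsefidy and P. Varj\'u, \emph{Expansion in perfect groups}, Geom. Funct. Anal. 22 (2012).
\bibitem[Th]{Th} J. G. Thompson, \emph{Hecke operators and noncongruence subgroups} (with a letter from J.-P. Serre), in Group theory (Singapore, 1987), de Gruyter, 1989.
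\bibitem[TZ]{TZ} J. Thorner and A. Zaman, \emph{An unconditional $\mathrm{GL}(n)$ large sieve}, Adv. Math. 378 (2021).
\bibitem[Vu]{Vu} L. Ya. Vulakh, \emph{Maximal Fuchsian subgroups of extended Bianchi groups}, in Number theory with an emphasis on the Markoff spectrum, Dekker, 1993, 297--310.
\bibitem[We]{We} A. Weil, \emph{Adeles and algebraic groups}, Birkh\"auser, 1982.
\end{thebibliography}
\end{document}
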